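\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\cQ{\mathcal{Q}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}

\title[Non-cyclic 1-cylinder pillowcase-tiled surfaces]{A short construction of non-cyclic 1-cylinder pillowcase-tiled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abdalla-Brown proved that 1-cylinder pillowcase-tiled surfaces have odd degree, and that non-cyclic ones occur in every odd degree at least five.
We give a short proof of both statements that does not use the braid group.
\end{abstract}

\maketitle

\section{Introduction}
Let $Y\in\cQ(-1^4)$ and let $p:X\to Y$ be a degree $n$ cover that is unbranched away from the poles. With the pulled back flat structure, $X$ is called a \textit{pillowcase-tiled surface} (PTS) of degree $n$. It is \textit{1-cylinder} if each of its cylinders is dense, and \textit{cyclic} if $p$ is a regular cover with cyclic deck group. A conjecture of Apisa and Wright \cite[8.14]{AW} predicted that the first property forces the second. Abdalla and Brown disproved it with the following theorem \cite[Theorem 1]{AB}, for which we give a simpler proof.

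\begin{thm}[Main result]\label{main}
Every odd $n\geq 5$ is the degree of a non-cyclic 1-cylinder PTS. Every 1-cylinder PTS has odd degree.
\end{thm}

The earlier examples were cyclic. Up to passing to holonomy covers, they are the Ornithorynque of Forni-Matheus \cite{FM} and the infinite families of Matheus-Yoccoz \cite{MY} and Apisa-Wright \cite{AW}.

The proof in \cite{AB} identifies the action of $\mathrm{SL}(2,\ZZ)$ on PTS with an action of the braid group on triples of permutations, and characterizes 1-cylinder PTS by their braid orbits. It then exhibits three $n$-cycles with trivial product, and shows that they generate a non-abelian group by computing a commutator in two cases, according to $n$ mod $4$.

We replace these steps with two observations. First, fix one pole of $Y$. The core curve of any cylinder on $Y$ surrounds this pole and exactly one other. This treats all directions at once, for both halves of the theorem, so no group action is needed. Second, if $t$ is an involution, then $st$ and $ts$ are conjugate and their product is $s^2$. Taking $s$ to be an $n$-cycle, this leaves a single product of permutations to compute, and $t$ itself certifies that the cover is not cyclic.

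From \cite{AB} we keep the $n$-cycle test for a cylinder, the idea of using three $n$-cycles with trivial product, and the parity obstruction in even degree. M\"oller \cite{Moller} used a similar parity argument for torus covers. For cyclic covers, Apisa-Wright \cite[\S 2.1]{AW} already read off the monodromy of a core curve from the singularities on one side of it, and our first observation is the non-abelian form of their argument. The existence of suitable triples of $n$-cycles also follows from the enumeration in Cangelmi \cite{Cangelmi}, or from work of Ohnishi on dessins d'enfants \cite[Proposition 7.1]{Ohnishi}. We use none of these results, only elementary covering space theory.

One reason to study 1-cylinder PTS is a conjecture of Gekhtman-Markovic \cite{GM} describing which Teichm\"uller disks are holomorphic retracts of Teichm\"uller space; see \cite[\S 1]{AB} for the connection. Apisa-Aygun-Novikov-Zimmer \cite{AANZ} recently proved that conjecture in genus zero, and in genus one up to possible exceptions coming from the Ornithorynque.

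\section{Background}
Every $Y\in\cQ(-1^4)$ is the quotient of $\CC$ by the maps $z\mapsto \pm z+2\lambda$, where $\lambda$ ranges over a lattice $\Lambda$. It is a sphere, and its set of poles is $Z=\Lambda/2\Lambda$.

Choose positively oriented loops around the four poles that generate $\pi_1(Y-Z)$, subject to the single relation that their product is trivial, with the last loop going around the pole $0$. The monodromy $\rho:\pi_1(Y-Z)\to\Sym(n)$ of a degree $n$ PTS sends these loops to permutations $a,b,c,d$ with $abcd=1$. Conversely, any such quadruple defines a PTS, which is connected when the \textit{monodromy group} $\langle a,b,c,d\rangle$ is transitive. The monodromy group of a regular cover acts freely. We compose permutations from right to left.

Cylinders are open and maximal, and all points of $p^{-1}(Z)$ are treated as marked, so cylinders avoid them.\footnote{This convention is implicit in \cite[Lemma 5]{AB}. With no marked points, the torus $\CC/2\Lambda$ would be a 1-cylinder PTS of degree $2$. The convention makes no difference for our examples, where every point over a pole has cone angle $\pi$ or $n\pi$, and so is singular.} The following lemma contains all the geometry that we need.

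\begin{lem}\label{core}
Let $X$ be a degree $n$ PTS with monodromy $(a,b,c,d)$, and let $\gamma$ range over the core curves of cylinders on $Y$, suitably oriented.
\begin{enumerate}
\item Each $\rho(\gamma)$ is a conjugate of one of $a,b,c$ times a conjugate of $d$, and each of $a,b,c$ occurs for some $\gamma$.
\item $X$ is 1-cylinder if and only if every $\rho(\gamma)$ is an $n$-cycle.
\end{enumerate}
\end{lem}

\begin{proof}
The cylinder directions on $Y$ are those of the primitive vectors $v\in\Lambda$. Complete $v$ to a basis $v,w$ of $\Lambda$. Then $Y$ is obtained from the annulus
\[
\{xv+yw \;:\; x\in\RR/2\ZZ,\ 0\leq y\leq 1\}
\]
by folding each boundary circle by $x\sim -x$. The interior $C$ of the annulus is the only cylinder in this direction, and it is dense. Its core curve $\gamma=\{y=\frac12\}$ bounds the disk $\{y\leq\frac12\}$, which contains exactly two poles, $v$ and $0$. So $\gamma$ is homotopic to a loop around $v$ times a loop around $0$. Each nonzero class in $\Lambda/2\Lambda$ contains a primitive vector, and (1) follows.

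The cylinders on $X$ are the components of the dense open sets $p^{-1}(C)$. Hence $X$ is 1-cylinder exactly when every $p^{-1}(C)$ is connected. Since $\gamma$ generates $\pi_1(C)$, the components of $p^{-1}(C)$ correspond to the cycles of $\rho(\gamma)$. This gives (2).
\end{proof}

\section{Proof of main theorem}

\begin{lem}\label{example}
Let $n\geq 5$ be odd, and put $s=(1\;2\;\dots\;n)$ and $t=(1\;3)(2\;4)$. Then
\[
(a,b,c,d)=(st,\;ts,\;s^{-2},\;1)
\]
is the monodromy of a non-cyclic 1-cylinder PTS of degree $n$.
\end{lem}

\begin{proof}
We have $abcd=1$ because $t^2=1$. The permutation $a=(1\;4\;3\;2\;5\;\dots\;n)$ is an $n$-cycle. So is its conjugate $b=tat^{-1}$, and so is $c$ because $n$ is odd. Since $d=1$, Lemma \ref{core} shows that the surface is 1-cylinder.

The monodromy group contains $s=c^{(n-1)/2}$, so it contains $t=s^{-1}a$. As $t$ fixes $5$ and moves $1$, this group does not act freely. Thus the cover is not regular, and in particular is not cyclic.
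\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first statement is Lemma \ref{example}. For the second, suppose that $(a,b,c,d)$ is the monodromy of a 1-cylinder PTS of even degree $n$. Then $n$-cycles are odd permutations, so Lemma \ref{core} gives
\[
\sgn(ad)=\sgn(bd)=\sgn(cd)=-1.
\]
Multiplying these three signs gives $\sgn(abcd)=-1$, contradicting $abcd=1$.
\end{proof}

Although Theorem \ref{main} does not require it, Abdalla-Brown also show that their examples have monodromy group $A_n$, using block systems, a theorem of Jordan, and a separate argument for $n=5$ \cite[Lemma 7]{AB}. For our examples this can be seen directly. The monodromy group $G=\langle s,t\rangle$ lies in $A_n$ and contains
\[
t\cdot sts^{-1}=(1\;3)(2\;4)\cdot(2\;4)(3\;5)=(1\;3\;5).
\]
Relabel the points in the order in which they appear in the $n$-cycle $s^2=(1\;3\;5\;\dots)$. Then $G$ contains $(1\;2\;3)$ and $(1\;2\;\dots\;n)$, so by conjugation it contains $(k\;\;k{+}1\;\;k{+}2)$ for $1\leq k\leq n-2$. These $3$-cycles are a standard generating set of $A_n$, so $G=A_n$.

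An involution on an odd number of points always has a fixed point, so the proof of Lemma \ref{example} applies to any involution $t\neq 1$ for which $st$ is an $n$-cycle. This suggests a special case of the question about monodromy groups that closes \cite{AB}.

\medskip
\textbf{Question:} For $n$ odd, which groups are generated by an $n$-cycle and an involution whose product is an $n$-cycle?

\end{document}
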